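# Nazarov's small ball theorems from the binomial series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nazarov determined how the exact $L_2$ small ball asymptotics of a Gaussian random function change under a rank-one perturbation. We prove his non-critical and critical theorems together, in full generality and with explicit error bounds. The proof uses a finite-dimensional Gaussian integral, the binomial series for $\sqrt{1-z}$, and uniqueness of the Laplace transform. We also recover his formula for Green processes and extend it to functionals outside $L_2$.

## 1. Setting and results

Let $X$ be a centered Gaussian vector in a real separable Hilbert space $H$, for example $L_2(\mathcal O)$. Write its Karhunen–Loève expansion, finite or infinite, as
$$X=\sum_k\sqrt{\lambda_k}\,\xi_k u_k,\qquad \lambda_1\ge\lambda_2\ge\dots>0,\qquad \sum_k\lambda_k<\infty,$$
with $\xi_k$ independent standard normal variables. As in [N, §2], we replace $H$ by the closed span of the orthonormal vectors $u_k$.

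Let $\varphi(X)$ be a measurable linear functional of $X$ with variance $q>0$. This means that
$$\varphi(X)=\sqrt q\,\eta,\qquad \eta=\sum_k a_k\xi_k,\qquad \sum_k a_k^2=1.$$
This is the most general class considered in [N]. It contains the integrals $\int X\varphi$ with locally summable $\varphi$ of [N, §1] and the distributions of [N, §4]. We write "$\varphi\in H$" when $\varphi(X)=\langle X,\varphi\rangle$ for a vector $\varphi$ of $H$.

Put $\psi=\mathbb E[\varphi(X)X]=\sqrt q\,h$, where $h=\sum_k\sqrt{\lambda_k}\,a_ku_k$. For $\alpha\in\mathbb R$, Nazarov's transformation is
$$X-\alpha\,\varphi(X)\,\psi=X-(1-c)\,\eta h=:X_c,\qquad c=1-\alpha q.$$
The case $c=0$ is called *critical*. Set
$$F(r)=\mathbb P(\|X\|^2\le r),\qquad F_c(r)=\mathbb P(\|X_c\|^2\le r).$$
Both are positive for $r>0$.

To any real sequence $a$ with $\sum a_k^2=1$ we attach a probability density on $(0,\infty)$ and its distribution function:
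$$w_a(x)=\sum_k\frac{a_k^2}{2\lambda_k}\,e^{-x/(2\lambda_k)},\qquad 
\delta_a(r)=\int_0^r w_a=\sum_k a_k^2\bigl(1-e^{-r/(2\lambda_k)}\bigr).$$
Thus $\delta_a(r)<1$, and $\delta_a(r)\to0$ as $r\to0$.

**Theorem 1 (non-critical case).** *Let $c\ne0$ and $\theta=1-c^{-2}$. Whenever $|\theta|\,\delta_a(r)<1$,*
$$\left|\frac{F(r)}{|c|\,F_c(r)}-1\right|\le|\theta|\,\delta_a(r).$$
*In particular, as $\varepsilon\to0$,*
$$\mathbb P(\|X_c\|\le\varepsilon)\sim\frac{1}{|1-\alpha q|}\,\mathbb P(\|X\|\le\varepsilon).\tag{1}$$

**Theorem 2 (critical case).** *Let $\varphi\in H$. Put $\sigma=\sqrt q/\|\varphi\|$, $b_k=\langle\varphi,u_k\rangle/\|\varphi\|$, and*
$$J(r)=\int_0^r\frac{F'(x)\,dx}{\sqrt{r-x}}.$$
*For every $r>0$,*
$$\left|\frac{\sigma\sqrt{2/\pi}\,J(r)}{F_0(r)}-1\right|\le\delta_b(r).$$
*In particular, as $\varepsilon\to0$,*
$$\mathbb P(\|X_0\|\le\varepsilon)\sim\frac{\sqrt q}{\|\varphi\|}\sqrt{\frac2\pi}\int_0^{\varepsilon}\frac{d}{dt}\mathbb P(\|X\|\le t)\,\frac{dt}{\sqrt{\varepsilon^2-t^2}}.\tag{2}$$

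Relations (1) and (2) are Theorems 1 and 2 of [N]. Formula (2.8) in the arXiv text of [N] prints the upper limit as $\varepsilon^2$. Its derivation from (2.10) and (2.12) there shows that $\varepsilon$ is meant.

### Previous proofs

Nazarov [N] starts from Li's comparison theorem [L], in the sharp form due to Gao, Hannig, Lee and Torcaso [GHLT, GHT]. It reduces the problem to an infinite product of eigenvalue ratios. He evaluates the product by applying Jensen's formula to two Fredholm determinants, which requires a limit of logarithmic integrals over circles passing near zeros and poles. The critical case also needs a shift of the spectrum, the solution of an Abel-type equation, and a convexity lemma giving $F=o(F')$. Petrova [P] extended the results to finite rank by the same method. See [NP] for a survey.

The non-critical case also belongs to an older theory. For $c\ne0$ the laws of $X$ and $X_c$ are equivalent, so $F_c/F$ is an exponential moment of a quadratic functional, conditioned on a small ball. Mayer-Wolf and Zeitouni [MZ] studied conditional exponential moments for Hilbert norms. Bogachev [Bo] proved that the limit exists for every measurable seminorm when the quadratic part is nuclear. This change of measure is unavailable for $c=0$, where the two laws are mutually singular.

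### What is new

The contribution is the proof, together with the error bounds it gives. Both theorems follow from one elementary lemma (Lemma A), applied to the ratio of two Laplace transforms on the real axis. The proof needs no comparison theorem, complex analysis, perturbed eigenvalues or conditioned Gaussian measures. To my knowledge this argument is new.

Two of its ingredients are classical. Lemma B is a real-variable form of Bateman's determinant formula [Ba], which Nazarov also uses; we prove it directly. Binomial expansion of transforms of Gaussian quadratic forms goes back at least to Robbins and Pitman [RP].

Section 2 contains the whole proof of Theorems 1 and 2. Section 3 treats Theorem 3 of [N].

## 2. Proof of Theorems 1 and 2

For functions on $(0,\infty)$, write
$$\widehat f(s)=\int_0^\infty e^{-sx}f(x)\,dx,\qquad (f*g)(r)=\int_0^r f(r-x)g(x)\,dx.$$
All transforms below converge absolutely.

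**Lemma A.** *Let $U$ and $V$ be right-continuous, with $U$ bounded, nonnegative and nondecreasing. Suppose that for some real $w\in L_1(0,\infty)$ and all large $s$,*
$$\widehat V(s)=\widehat U(s)\sqrt{1-\widehat w(s)}.$$
*Put $\delta(r)=\int_0^r|w|$. Then $|V(r)-U(r)|\le\delta(r)\,U(r)$ whenever $\delta(r)<1$.*

*Proof.* The binomial series gives
$$\sqrt{1-z}=1-\sum_{n\ge1}\beta_nz^n\quad(|z|\le1),\qquad \beta_n>0,\qquad \sum_{n\ge1}\beta_n=1.$$
For large $s$ we have $\widehat{|w|}(s)\le1$. Then $\sum\beta_n\,U*w^{*n}$ converges absolutely in $L_1(e^{-sx}dx)$, and its transform is $\widehat U\sum\beta_n\widehat w^{\,n}=\widehat U-\widehat V$. By uniqueness of the Laplace transform,
$$U-V=\sum_{n\ge1}\beta_n\,U*w^{*n}\qquad\text{almost everywhere.}$$
Since $U$ is nonnegative and nondecreasing, for $\delta(r)<1$ we have
$$|(U*w^{*n})(r)|\le U(r)\int_{[0,r]^n}|w(x_1)\cdots w(x_n)|\,dx=U(r)\,\delta(r)^n\le U(r)\,\delta(r).$$
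Summing with the weights $\beta_n$ proves the claim for almost every such $r$. Right-continuity extends it to all of them. ∎

From now on let
$$m(s)=\widehat w_a(s)=\sum_k\frac{a_k^2}{1+2s\lambda_k}.$$

**Lemma B.** *For all $c\in\mathbb R$ and $s>0$,*
$$\widehat F(s)=\widehat F_c(s)\sqrt{c^2+(1-c^2)\,m(s)}.\tag{3}$$

*Proof.* A centered Gaussian vector $Z$ in $\mathbb R^n$ with covariance matrix $\Sigma$ satisfies $\mathbb Ee^{-s|Z|^2}=\det(I+2s\Sigma)^{-1/2}$.

Since $\mathbb E[\eta X]=h$ and $\mathbb E\eta^2=1$, the first $n$ coordinates of $X_c$ have covariance matrix
$$\Sigma_c=\operatorname{diag}(\lambda_1,\dots,\lambda_n)+(c^2-1)\,vv^{\mathsf T},\qquad v_k=\sqrt{\lambda_k}\,a_k.$$
Factor out the diagonal part of $I+2s\Sigma_c$ and use $\det(I+xy^{\mathsf T})=1+y^{\mathsf T}x$. This gives
$$\det(I+2s\Sigma_c)=\det(I+2s\Sigma_1)\Bigl(1+(c^2-1)\sum_{k\le n}\frac{2s\lambda_ka_k^2}{1+2s\lambda_k}\Bigr).$$
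Let $n$ increase to $\dim H$. The sum tends to $1-m(s)$, so bounded convergence yields
$$\mathbb Ee^{-s\|X\|^2}=\mathbb Ee^{-s\|X_c\|^2}\sqrt{c^2+(1-c^2)\,m(s)}.$$
The two expectations equal $s\widehat F(s)$ and $s\widehat F_c(s)$. ∎

**Proof of Theorem 1.** Dividing (3) by $|c|$ gives
$$\widehat F/|c|=\widehat F_c\,\sqrt{1-\theta\,\widehat w_a}.$$
Apply Lemma A with $U=F_c$, $V=F/|c|$ and $w=\theta w_a$. ∎

**Proof of Theorem 2.** Here $\sqrt q\,a_k=\sqrt{\lambda_k}\,\langle\varphi,u_k\rangle$, so $\sigma^2a_k^2=\lambda_kb_k^2$. Therefore
$$2s\sigma^2m(s)=\sum_k b_k^2\,\frac{2s\lambda_k}{1+2s\lambda_k}=1-\widehat w_b(s).\tag{4}$$
The function $J$ is the convolution of the density $F'$ with $x^{-1/2}$. Hence $\widehat J=s\widehat F\cdot\sqrt{\pi/s}=\sqrt{\pi s}\,\widehat F$. By (3) with $c=0$, and by (4),
$$\sigma\sqrt{2/\pi}\;\widehat J=\widehat F_0\,\sqrt{2s\sigma^2m}=\widehat F_0\,\sqrt{1-\widehat w_b}.$$
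Apply Lemma A with $U=F_0$, $V=\sigma\sqrt{2/\pi}\,J$ and $w=w_b$.

It remains to check that the density exists and that $J$ is continuous. Each $\lambda_k\xi_k^2$ has a density bounded by $(2\pi\lambda_kx)^{-1/2}$. If $\dim H\ge2$, then $\lambda_1\xi_1^2+\lambda_2\xi_2^2$, and hence $\|X\|^2$, has a density bounded by $1/(2\sqrt{\lambda_1\lambda_2})$. The convolution of a bounded function with a locally integrable one is continuous. If $\dim H=1$, then
$$J(r)=\frac1{\sqrt{2\pi\lambda_1}}\int_0^1\frac{e^{-rt/(2\lambda_1)}}{\sqrt{t(1-t)}}\,dt,$$
which is also continuous. ∎

## 3. Green processes, without the assumption $\varphi\in H$

**Theorem 3.** *Suppose that $-\log F(r)\sim Dr^{-d}$ as $r\to0$, with $D,d>0$. Put $\kappa=\kappa(r)=Dd\,r^{-d-1}$. For every measurable linear functional $\varphi$ with $q>0$,*
$$F_0(r)\sim\frac{F(r)}{\sqrt{m(\kappa)}}\qquad(r\to0).$$
*If $\varphi\in H$, this becomes $F_0(r)\sim\sigma\sqrt{2\kappa}\,F(r)$.*

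To recover Theorem 3 of [N], let the covariance of $X$ be the Green function of a self-adjoint boundary value problem on $[0,1]$ with leading term $(-1)^\ell u^{(2\ell)}$, as in [N, §3]. For the unperturbed process it is known [N2, Theorem 1.2] that the hypothesis holds with
$$d=\frac1{2\ell-1},\qquad D=\frac1{2d}\Bigl(2\ell\sin\frac{\pi}{2\ell}\Bigr)^{-d-1}.$$
So for $\varphi\in L_2(0,1)$ we obtain Nazarov's formula
$$\mathbb P(\|X_0\|\le\varepsilon)\sim\frac{\sqrt q}{\|\varphi\|}\Bigl(2\ell\sin\frac{\pi}{2\ell}\cdot\varepsilon^2\Bigr)^{-\ell/(2\ell-1)}\,\mathbb P(\|X\|\le\varepsilon).$$

The proof in [N] uses exact asymptotics of both $F$ and $F'$. We use only the logarithmic asymptotics of $F$ and two classical facts:

* **Goldie–Steutel** [G, S]. Every mixture of exponential distributions is infinitely divisible.
* **Prékopa** [Pr]. If $f(x,r)$ is log-concave on $\mathbb R^n\times\mathbb R$, then $\int f(x,r)\,dx$ is log-concave in $r$.

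*Proof of Theorem 3.* By the first fact, $w_a$ is the density of $T+T'$ for some independent, identically distributed $T,T'\ge0$. Thus $\mathbb Ee^{-sT}=\sqrt{m(s)}$, and (3) with $c=0$ says that
$$F(r)=\mathbb E\,F_0(r-T).\tag{5}$$
Consequently $F(r)\le F_0(r)\le F(r+r^2)/\mathbb P(T\le r^2)$. Also $\mathbb P(T\le x)\ge\delta_a(x)\ge1-e^{-x/(2\lambda_1)}$. It follows that
$$g(r):=-\log F_0(r)\sim Dr^{-d}.$$

The function $g$ is convex. Indeed, the first $n$ coordinates of $X_0$ have the law of $BZ$, for a matrix $B$ and a standard normal $Z\in\mathbb R^n$. Apply Prékopa's theorem to $e^{-|x|^2/2}\,\mathbf 1\{|Bx|^2\le r\}$ and let $n$ increase.

Fix $t\in(0,1)$ and define the slopes
$$s_-=\frac{g(r)-g(r+tr)}{tr},\qquad s_+=\frac{g(r-tr)-g(r)}{tr}.$$
As $r\to0$,
$$\frac{s_-}{\kappa}\to\frac{1-(1+t)^{-d}}{td},\qquad \frac{s_+}{\kappa}\to\frac{(1-t)^{-d}-1}{td}.\tag{6}$$
By convexity, $F_0(r-x)/F_0(r)$ is at most $e^{-s_-x}$ for all $x\ge0$, and at least $e^{-s_+x}$ for $0\le x\le tr$. So (5) gives, for small $r$,
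$$\sqrt{m(s_+)}-e^{-s_+tr}\le\frac{F(r)}{F_0(r)}\le\sqrt{m(s_-)}.$$

Divide by $\sqrt{m(\kappa)}$. The exponential term then tends to $0$, because $s_+tr$ has order $r^{-d}$ while $m(\kappa)\ge(1+2\lambda_1\kappa)^{-1}$. Since $m(s)$ decreases and $s\,m(s)$ increases, $m(s_\pm)/m(\kappa)$ lies between $1$ and $\kappa/s_\pm$. Both limits in (6) tend to $1$ as $t\to0$. Letting $r\to0$ and then $t\to0$ proves the first assertion.

If $\varphi\in H$, then (4) gives $2s\sigma^2m(s)\to1$ as $s\to\infty$. This proves the second assertion. ∎

**Example.** Let $X$ be Brownian motion on $[0,1]$ and $\varphi(X)=X(1)$, so that $X_0$ is the Brownian bridge. Here $\varphi\notin H$, and the critical theorems of [N] do not apply. We have $\lambda_k=((k-\frac12)\pi)^{-2}$ and $a_k^2=2\lambda_k$, so $m(s)=\tanh(\sqrt{2s})/\sqrt{2s}$. With $\kappa=1/(8r^2)$, Theorem 3 gives $F_0(r)\sim F(r)/\sqrt{2r}$. This agrees with the classical formulas
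$$F(r)\sim4\sqrt{r/\pi}\;e^{-1/(8r)},\qquad F_0(r)\sim\sqrt{8/\pi}\;e^{-1/(8r)}.$$

## 4. Two remarks

**The constant in (1) is the mass of an atom.** Suppose $|c|>1$, so that $0<\theta<1$. Let $N$ be negative binomial with generating function $|c|^{-1}(1-\theta z)^{-1/2}$. Let $S$ be a sum of $N$ variables with density $w_a$, with $X$, $N$ and the summands all independent. Then (3) says exactly that
$$\|X_c\|^2\overset{d}{=}\|X\|^2+S,\qquad \mathbb P(S=0)=1/|c|.$$
In this case (1) can be read off from $\mathbb P(S=0)\,F(r)\le F_c(r)\le\mathbb P(S\le r)\,F(r)$.

**Finite rank.** Petrova's non-critical theorem [P, Theorem 1] has the same proof. After orthonormalizing the functionals, her process takes the form
$$X_C=\sum_k\sqrt{\lambda_k}\,\bigl(\xi_k+a_k^{\mathsf T}(C-I)\eta\bigr)u_k,\qquad \eta=\sum_ka_k\xi_k,$$
where $a_k\in\mathbb R^p$, $\sum a_ka_k^{\mathsf T}=I$, and $C$ is an invertible $p\times p$ matrix. Using $\det(I+AB)=\det(I+BA)$ in the proof of Lemma B gives
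$$\widehat F=\widehat F_C\,\sqrt{\det\bigl(CC^{\mathsf T}+(I-CC^{\mathsf T})M\bigr)},\qquad M(s)=\sum_k\frac{a_ka_k^{\mathsf T}}{1+2s\lambda_k}.$$
The entries of $M$ are Laplace transforms of integrable functions, and such transforms form an algebra. So the determinant equals $(\det C)^2(1-\widehat w)$ for some $w\in L_1$. Lemma A gives $F_C(r)\sim F(r)/|\det C|$.
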